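\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,mathrsfs}
\usepackage[authoryear]{natbib}

\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\pre}{pre}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{{\mathscr G}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}

\begin{document}

\title{A Direct Proof of the Markov and Identification Theorem for Single-World Intervention Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In {\it Potential Outcome and Decision Theoretic Foundations for Statistical Causality}, \citet{rr23}, henceforth RR, build a causal model from two assumptions. The first, distributional consistency, links regimes that differ by one intervention. The second is a local Markov property, imposed only when every permitted target is intervened on. Their main result is that every regime then obeys the Markov property of its own Single-World Intervention Graph (SWIG), with conditional distributions given by the extended g-formula \citep{robins86,robins04}. This is their Theorem 12; Theorems 10 and 11 treat the cases of no intervention and of complete intervention.\footnote{Results in RR are numbered as in the arXiv version.} RR reach it through six lemmas, and then repeat the development for their reformulation of the decision diagrams of \citet{dawid21}; see also the reply by \citet{dawid24}.

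We derive all of these theorems from one chain of three equalities between joint probabilities. The hypotheses are those of RR. In particular, we need neither positivity, nor equalities between random variables, nor interventions outside the permitted set.

The argument adapts a familiar device. When all variables can be intervened on and potential outcomes are defined by recursive substitution, the event that they take given values can be rewritten in terms of one-step-ahead counterfactuals. This underlies the g-formula and the SWIG factorization \citep{robins86,rr13,srr22}. Our point is that the distributional form of this device, applied once to the whole joint distribution, suffices for RR's theorem.

For a restricted set of targets, the closest earlier results are Proposition 3 and Theorem 1 of \citet{gs21}. These have the corresponding conclusions, but for potential outcomes defined by recursive substitution, which RR do not assume. \citet{bartels26} works with distributions alone, and derives back-door and front-door formulas one conditional term at a time. We know of no proof other than RR's of the general theorem under their hypotheses.

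\section{Relating Partial and Complete Interventions}

Suppose that we want the probability of one particular outcome $v$ in a regime that leaves some targets alone. By consistency, this probability is unchanged if we also set those targets to the values that they have in $v$. Every target has now been intervened on, so the Markov assumption applies and writes the probability as a product. Different outcomes call for different interventions, but the factors always come from the same list of kernels. Hence the original regime factorizes too, and its conditional distributions can be read off by summation.

\section{Single-World Intervention Graphs}

Let $\G$ be a directed acyclic graph (DAG) on $V=\{1,\ldots,n\}$, numbered so that the parents $\pa(i)$ of $i$ lie in $\pre(i)\equiv\{1,\ldots,i-1\}$. Let $A\subseteq V$ be the set of permitted targets. The variable $X_i$ has state space $\X_i$, and $\X_B\equiv\prod_{i\in B}\X_i$. As in RR, we calculate with mass functions, so each $\X_i$ is finite or countable; Appendix \ref{app:spaces} covers other state spaces.

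For every $B\subseteq A$ and $b\in\X_B$ we are given a distribution
\[
p_b(v)\equiv p(X_V(b)=v),\qquad v\in\X_V,
\]
in which the coordinates in $B$ record the natural values of the targets. The case $B=\emptyset$ is the observed distribution $p$. We put ${\cal P}_B\equiv\{p_b: b\in\X_B\}$. Margins and conditionals are indicated by their arguments, and a conditional is defined when its conditioning event has positive probability. Finally, let
\[
v^b\equiv(b,\,v_{V\setminus B})
\]
be the vector $v$ with its coordinates in $B$ overwritten by $b$.

The SWIG $\G(b)$ has a random vertex for each $i\in V$ and a fixed vertex for each $j\in B$. It is obtained from $\G$ by moving the tail of every edge out of $j\in B$ to the fixed copy of $j$. Thus $v^b_{\pa(i)}$ lists the values of the parents of $i$ in $\G(b)$.

\subsection{Distributional consistency and the local Markov property}

The two assumptions are Definitions 2 and 7 of RR, written in this notation.

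\begin{definition}\label{def:dc}
The family $\{p_b\}$ obeys {\em distributional consistency} if, for all $C\subseteq A$, $j\in A\setminus C$, $c\in\X_C$ and $v\in\X_V$,
\begin{equation}\label{eq:dc}
p_c(v)=p_{(c,v_j)}(v),
\end{equation}
where $(c,v_j)$ sets $C$ to $c$ and $j$ to $v_j$.
\end{definition}

\begin{definition}\label{def:lm}
${\cal P}_B$ obeys the {\em SWIG ordered local Markov property} for $\G$ if, for each $i$, the conditional distribution of $X_i(b)$ given $X_{\pre(i)}(b)=v_{\pre(i)}$ depends on $(b,v_{\pre(i)})$ only through $v^b_{\pa(i)}=(b_{\pa(i)\cap B},v_{\pa(i)\setminus B})$.
\end{definition}

Call this conditional distribution $q_i(\,\cdot\mid v^b_{\pa(i)})$, and let $q_i(\,\cdot\mid x)$ be an arbitrary mass function at any $x\in\X_{\pa(i)}$ that never arises. Definition \ref{def:lm} then says that, for all $i$, $b$ and $v$,
\begin{equation}\label{eq:lm}
p_b(v_{\pre(i)},v_i)=p_b(v_{\pre(i)})\;q_i(v_i\mid v^b_{\pa(i)});
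\end{equation}
both sides vanish when $p_b(v_{\pre(i)})=0$. For $B=\emptyset$ this is the usual ordered local Markov property of $p$. The model assumes (\ref{eq:lm}) {\em only for $B=A$}.

\subsection{A factorization common to all regimes}

\begin{lemma}\label{lem:product}
Suppose that distributional consistency holds and that ${\cal P}_A$ obeys the SWIG ordered local Markov property, with kernels $q_i$. Then for all $B\subseteq A$, $b\in\X_B$ and $v\in\X_V$,
\begin{equation}\label{eq:product}
p_b(v)=\prod_{i=1}^n q_i(v_i\mid v^b_{\pa(i)}).
\end{equation}
\end{lemma}

\noindent{\it Proof:} Fix $v$ and put $a=(b,v_{A\setminus B})\in\X_A$. Then
\[
p_b(v)\;=\;p_a(v)\;=\;\prod_{i=1}^n q_i(v_i\mid v^a_{\pa(i)})\;=\;\prod_{i=1}^n q_i(v_i\mid v^b_{\pa(i)}).
\]
Here the first equality applies (\ref{eq:dc}) once for each $j\in A\setminus B$; the second applies (\ref{eq:lm}) to $p_a$ for $i=n,\ldots,1$; the third holds because $v^a=v^b$.\hfill$\Box$

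\subsection{Example}

Let $\G$ be $1\rightarrow2\rightarrow3$, with $A=\{1,2\}$. The Markov assumption gives
\[
p_{(a_1,a_2)}(v)=q_1(v_1)\,q_2(v_2\mid a_1)\,q_3(v_3\mid a_2).
\]
Substituting $a_2=v_2$ gives the distribution under intervention on $X_1$ alone. Substituting $a_1=v_1$ as well gives the observed distribution, $p(v)=q_1(v_1)\,q_2(v_2\mid v_1)\,q_3(v_3\mid v_2)$.

\subsection{Markov properties and identification}

The next result is RR's Theorem 12. The cases $B=\emptyset$ and $B=A$ give their Theorems 10 and 11.

\begin{theorem}\label{thm:main}
Suppose that distributional consistency holds and that ${\cal P}_A$ obeys the SWIG ordered local Markov property for $\G$. Let $B\subseteq A$ and $b\in\X_B$.
\begin{itemize}
\item[\rm (i)] ${\cal P}_B$ obeys the SWIG ordered local Markov property for $\G$. In particular, $p$ obeys the usual ordered local Markov property.
\item[\rm (ii)] For all $i$ and $v$ for which both sides are defined,
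\begin{equation}\label{eq:modularity}
\begin{split}
&p_b(v_i\mid v_{\pre(i)})\\
&\quad=p(X_i=v_i\mid X_{\pa(i)\cap B}=b_{\pa(i)\cap B},\,X_{\pa(i)\setminus B}=v_{\pa(i)\setminus B}).
\end{split}
\end{equation}
\item[\rm (iii)] If the right side of {\rm(\ref{eq:modularity})} is defined whenever the left side is, then $p_b$ is identified from $p$.
\end{itemize}
\end{theorem}

\noindent{\it Proof:} (i) Sum (\ref{eq:product}) over $v_n,v_{n-1},\ldots,v_{i+1}$, in that order. Since parents precede children, each variable occurs only in its own factor when its turn comes, and that factor sums to one. Hence
\begin{equation}\label{eq:margin}
p_b(v_1,\ldots,v_i)=\prod_{j\le i}q_j(v_j\mid v^b_{\pa(j)}).
\end{equation}
Comparing the cases $i$ and $i-1$ gives (\ref{eq:lm}) for every $B$, with the same kernels $q_i$.

(ii) Take $B=\emptyset$ in (\ref{eq:lm}) and sum over $v_{\pre(i)\setminus\pa(i)}$. This shows that $q_i(v_i\mid x)=p(X_i=v_i\mid X_{\pa(i)}=x)$ whenever the latter is defined. So both sides of (\ref{eq:modularity}) equal $q_i(v_i\mid v^b_{\pa(i)})$.

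(iii) If $p_b(v_{\pre(i)})=0$ then $p_b(v_{\pre(i)},v_i)=0$. Otherwise $p_b(v_{\pre(i)},v_i)$ is $p_b(v_{\pre(i)})$ times the right side of (\ref{eq:modularity}). For $i=1,\ldots,n$, this recursion computes $p_b$ from $p$ alone.\hfill$\Box$

\subsection{d-separation}

RR also conclude that these distributions obey d-separation in the SWIG. For this we use the one outside result that we need, the soundness of d-separation \citep[Corollary 3.23 and Proposition 3.25]{lauritzen96}: {\em if a distribution is a product of kernels, one for each vertex of a DAG given its parents, then every d-separation in that DAG implies the corresponding conditional independence.} We state the conclusion in the form that includes separation from fixed vertices.

\begin{theorem}\label{thm:dsep}
Under the hypotheses of Theorem \ref{thm:main}, let $Y,Z,W$ be disjoint subsets of $V$ and let $D\subseteq B$. Suppose that in $\G(b)$ the set $Y$ is d-separated from $Z$ and the fixed vertices $b_D$, given $W$ and the other fixed vertices. Then $p_b(v_Y\mid v_Z,v_W)$, where defined, is a function only of $v_Y$, $v_W$ and $b_{B\setminus D}$.
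\end{theorem}

\noindent{\it Proof:} Choose a strictly positive mass function $\pi_j$ on $\X_j$ for each $j\in B$. By (\ref{eq:product}), the distribution $\tilde p(b,v)\equiv p_b(v)\prod_{j\in B}\pi_j(b_j)$ is a product of kernels for the SWIG, viewed as an ordinary DAG. Therefore
\[
p_b(v_Y\mid v_Z,v_W)=\tilde p(v_Y\mid v_Z,v_W,b)=\tilde p(v_Y\mid v_W,b_{B\setminus D}).
\]
Here the first equality holds because each $\pi_j$ is positive, and the second is the soundness of d-separation.\footnote{Treating regime variables as independent and random is a device used by \citet{dawid21}. RR (\S6) show that it can fail when the regimes are constrained. Here $b$ ranges over the full product $\X_B$, so $\tilde p$ is a well-defined distribution.}\hfill$\Box$

\subsection{Discussion of relation to Richardson and Robins}

RR work with the conditional distribution of one variable at a time, and {\em remove} interventions from it. This is delicate because, as they point out, a conditional distribution may be free of the value of an intervention and yet differ from its counterpart without that intervention. Their Lemmas 4--6 give conditions under which removal is valid. Lemma 8 removes later interventions by reverse induction, and Lemma 9 removes the earlier non-parents. Theorem 11 is deduced from these, and Theorem 12 from Theorem 11.

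The proof above {\em adds} interventions, and does so in the joint distribution, where (\ref{eq:dc}) applies as it stands. It shares with RR only the iteration of (\ref{eq:dc}), which is their Lemma 3 and our first equality. The other five lemmas are not needed. The irrelevance of later interventions, for instance, can be read off (\ref{eq:margin}). There are also no intermediate conditioning events whose probabilities must be checked to be positive.

\section{Decision Diagrams}

In RR's reformulation of Dawid's theory, each target $j\in A$ has a regime indicator $F_j$ with values in $\X_j\cup\{\emptyset\}$, where $\emptyset$ means idle. The model is a kernel $p(W_V\mid F_A)$, in which $W_j$ is the intention-to-treat variable when $j\in A$. Put
\[
p_b(v)\equiv p(W_V=v\mid F_B=b,\;F_{A\setminus B}=\emptyset).
\]
Their distributional consistency condition (Definition 13, in the equivalent form displayed directly after it) is then exactly (\ref{eq:dc}). Their local Markov property (Definition 18) is
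\[
W_i\indep F_{A\setminus\pa(i)},\,W_{\pre(i)\setminus(\pa(i)\setminus A)}\;\mid\;W_{\pa(i)\setminus A},\,F_{A\cap\pa(i)}
\]
in the regimes with no idle indicator. This says that $p_a(v_i\mid v_{\pre(i)})$ depends on $(a,v_{\pre(i)})$ only through $v^a_{\pa(i)}$, which is Definition \ref{def:lm} for ${\cal P}_A$. Lastly, their diagram for an intervention on $B$ is $\G(b)$ with each fixed vertex $b_j$ renamed $F_j$.

Our proofs used only the mass functions $p_b$. Theorems \ref{thm:main} and \ref{thm:dsep} therefore also prove RR's Theorems 20--22. As in RR's text, identification is subject to the relevant observed conditionals being defined.

\begin{thebibliography}{99}

\bibitem[Bartels(2026)]{bartels26}
Bartels, C. (2026). Single world intervention graphs as distributions: A framework for causal identification. arXiv:2605.17050.

\bibitem[Dawid(2021)]{dawid21}
Dawid, A.~P. (2021). Decision-theoretic foundations for statistical causality. {\it Journal of Causal Inference} 9, 39--77.

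\bibitem[Dawid(2024)]{dawid24}
Dawid, A.~P. (2024). Potential outcomes and decision-theoretic foundations for statistical causality: Response to Richardson and Robins. {\it Journal of Causal Inference} 12. doi:10.1515/jci-2023-0058.

\bibitem[Ghassami and Shpitser(2021)]{gs21}
Ghassami, A. and I. Shpitser (2021). Partially intervenable causal models. arXiv:2110.12541.

\bibitem[Gill and Robins(2001)]{gr01}
Gill, R.~D. and J.~M. Robins (2001). Causal inference for complex longitudinal data: The continuous case. {\it Annals of Statistics} 29, 1785--1811.

\bibitem[Lauritzen(1996)]{lauritzen96}
Lauritzen, S.~L. (1996). {\it Graphical Models}. Oxford University Press.

\bibitem[Richardson and Robins(2013)]{rr13}
Richardson, T.~S. and J.~M. Robins (2013). Single world intervention graphs (SWIGs): A unification of the counterfactual and graphical approaches to causality. Working Paper 128, Center for Statistics and the Social Sciences, University of Washington.

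\bibitem[Richardson and Robins(2023)]{rr23}
Richardson, T.~S. and J.~M. Robins (2023). Potential outcome and decision theoretic foundations for statistical causality. {\it Journal of Causal Inference} 11. doi:10.1515/jci-2022-0012; arXiv:2302.03899.

\bibitem[Robins(1986)]{robins86}
Robins, J.~M. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. {\it Mathematical Modelling} 7, 1393--1512.

\bibitem[Robins et~al.(2004)]{robins04}
Robins, J.~M., M.~A. Hern\'an and U. Siebert (2004). Effects of multiple interventions. In {\it Comparative Quantification of Health Risks}. World Health Organization.

\bibitem[Shpitser et~al.(2022)]{srr22}
Shpitser, I., T.~S. Richardson and J.~M. Robins (2022). Multivariate counterfactual systems and causal graphical models. In {\it Probabilistic and Causal Inference: The Works of Judea Pearl}. ACM. arXiv:2008.06017.

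\end{thebibliography}

\appendix
\section{Appendix}

The following remarks are not used in the proofs above.

\subsection{The converse, and the condition for identification}

Any kernels $q_1,\ldots,q_n$ define, through (\ref{eq:product}), a family that obeys both assumptions. Consistency holds because $v^{(c,v_j)}=v^c$, and the summation leading to (\ref{eq:margin}) gives (\ref{eq:lm}). Thus (\ref{eq:product}) characterizes the model.

It follows that the condition in Theorem \ref{thm:main}(iii) is necessary when every $\X_i$ has at least two states. Suppose that $p_b(v_{\pre(i)})>0$ but $p(X_{\pa(i)}=x)=0$, where $x=v^b_{\pa(i)}$. Replace $q_i(\,\cdot\mid x)$ by a different mass function. This changes $p_b(\,\cdot\mid v_{\pre(i)})$. It does not change $p$, because at any point $u$ with $u_{\pa(i)}=x$ the first $i-1$ factors of $p(u)$ have product $p(u_{\pre(i)})=0$.

\subsection{Other state spaces}\label{app:spaces}

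Suppose that the $p_b$ are densities with respect to a product of $\sigma$-finite measures, and that the hypotheses (\ref{eq:dc}) and (\ref{eq:lm}) hold pointwise for the chosen versions. Then Lemma \ref{lem:product} and Theorem \ref{thm:main} have the same proofs, with integrals for sums. A conditional is now defined where the conditioning density is positive and finite. The cited result on d-separation applies to each density (\ref{eq:product}). As usual for continuous treatments, identification is relative to the choice of versions; see \citet{gr01}.

If the targets are discrete, the other variables may take values in arbitrary measurable spaces, with no densities at all. Write $P_b$ for the law of $X_V(b)$, and $Q_b$ for the law obtained by drawing each $v_i$ in turn from the Markov kernel $q_i(\,\cdot\mid v^b_{\pa(i)})$. The Markov assumption says that $P_a=Q_a$ for $a\in\X_A$. On the set $\{v: v_{A\setminus B}=c\}$, the law $P_b$ agrees with $P_{(b,c)}$ by consistency, and $Q_b$ agrees with $Q_{(b,c)}$ by construction. These sets form a countable partition, so $P_b=Q_b$, which is (\ref{eq:product}).

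\end{document}
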